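\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}

\begin{document}
\title[]{Berezin--Li--Yau bounds and universal inequalities for compact homogeneous irreducible Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a shifted Berezin--Li--Yau inequality, with the semiclassical constant, for all domains in compact isotropy irreducible manifolds. This lowers from $2$ to $1$ the order of the Riesz mean in a bound of Provenzano and Stubbe, and also reduces the shift. Our shift is optimal in dimension $d=2$ and in all dimensions $d\geq100$. We extend their quadratic eigenvalue inequality to a stronger one-parameter family, and we show that equality at a single spectral gap beyond the first characterizes the compact rank one symmetric spaces.
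\end{abstract}

\keywords{Isotropy irreducible manifold, Berezin--Li--Yau inequality, Riesz means, universal inequalities, sum rules, harmonic manifold}
\subjclass{58J50, 58C40, 35P15, 53C30}

\maketitle

\section{Introduction and statement of the main results}

Let $(\M,g)$ be a compact connected manifold of dimension $d\geq2$ whose isometry group is transitive. We assume throughout that $\M$ is {\it isotropy irreducible}: the isometries fixing a point leave no nontrivial subspace of its tangent space invariant. Examples are the irreducible symmetric spaces of compact type, among them those of rank one (CROSS), and the square and equilateral tori; see \cite{WZ} for many others.

Every invariant symmetric $2$-tensor on $\M$ is a multiple of $g$. In particular $\mathrm{Ric}=\varrho g$, and the theorems of Bochner and Lichnerowicz give
\begin{equation}\label{ricci}
0\leq\varrho\leq\frac{d-1}{d}\,\Lambda_1,
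\end{equation}
where $\Lambda_1$ is the first positive eigenvalue of $-\Delta$ on $\M$. Let $Y_1^1,\ldots,Y_1^{M_1}$ be a real orthonormal basis of its eigenspace. The map $G=\sqrt{|\M|/M_1}\,(Y_1^1,\ldots,Y_1^{M_1})$ satisfies
\begin{equation}\label{immersion}
-\Delta G=\Lambda_1G,\qquad |G|=1,\qquad |dG(V)|^2=\frac{\Lambda_1}{d}|V|^2\quad(V\in T\M),
\end{equation}
see \cite{Ta} and \cite[Theorem 1.1]{PS}.

For a domain $\Omega\subset\M$, possibly $\Omega=\M$, we denote by $\lambda_1\leq\lambda_2\leq\cdots$ the Dirichlet eigenvalues and by $\phi_1,\phi_2,\ldots$ real orthonormal eigenfunctions. No regularity of $\partial\Omega$ is assumed. We write
$$
\overline\lambda_N=\frac1N\sum_{j=1}^N\lambda_j,\qquad R_\sigma(z)=\sum_j(z-\lambda_j)_+^\sigma,\qquad L^{class}_{\sigma,d}=\frac{(4\pi)^{-d/2}\,\Gamma(\sigma+1)}{\Gamma(\sigma+1+d/2)},
$$
$$
P_N(z)=\sum_{j=1}^N(z-\lambda_j)\Big(z-\Lambda_1-\frac{d+4}{d}\lambda_j\Big),\qquad Q_N(z)=N(z-\lambda_N)(z-\lambda_{N+1}).
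$$
The main theorem of Provenzano and Stubbe \cite[Theorem 1.2]{PS} is the universal inequality
\begin{equation}\label{PQ}
P_N(z)\leq Q_N(z),\qquad z\in[\lambda_N,\lambda_{N+1}],
\end{equation}
and its semiclassical consequence is
\begin{equation}\label{PSR2}
R_2(z)\leq L^{class}_{2,d}|\Omega|\Big(z+\frac d4\Lambda_1\Big)^{2+d/2}.
\end{equation}
For the corresponding inequalities on submanifolds of spheres and Euclidean spaces see \cite{CY05,EHI,HS11}.

Our starting point is a list of sum rules for the symmetric, non-negative matrix
$$
K_{jk}=\Big|\int_\Omega G\,\phi_j\phi_k\,dv\Big|^2 .
$$

\begin{thm}\label{thm_sum}
For every domain $\Omega\subset\M$ and every $j$,
\begin{equation}\label{sum012}
\begin{gathered}
\sum_kK_{jk}=1,\qquad\sum_k(\lambda_k-\lambda_j)K_{jk}=\Lambda_1,\\
\sum_k(\lambda_k-\lambda_j)^2K_{jk}=\Lambda_1^2+\frac4d\Lambda_1\lambda_j .
\end{gathered}
\end{equation}
If $\Omega=\M$, then in addition
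\begin{equation}\label{sum3}
\sum_k(\lambda_k-\lambda_j)^3K_{jk}=\Lambda_1^3+\frac4d\Lambda_1(3\Lambda_1-2\varrho)\lambda_j,
\end{equation}
\begin{equation}\label{selection}
K_{jk}=0\quad\text{whenever}\quad|\sqrt{\lambda_k}-\sqrt{\lambda_j}|>\sqrt{\Lambda_1}.
\end{equation}
\end{thm}

The short proof is given in Appendix \ref{AppA}. The rules of order one and two are of the type introduced in \cite{HS97}, and they are all that \eqref{PQ} requires. The rule of order zero is Parseval's identity, and \eqref{selection} is the triangle inequality for the Casimir operator. Cubic sum rules on Einstein manifolds also occur in Kaluza--Klein theory \cite{BH}. Our improvements come from using these facts together.

The rule of order zero already gives new universal inequalities.

\begin{thm}\label{thm_univ}
For every domain $\Omega\subset\M$, every $\sigma\geq2$ and every $z\geq0$,
\begin{equation}\label{univ}
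\sum_j(z-\lambda_j)_+^\sigma\leq\frac\sigma2\sum_j(z-\lambda_j)_+^{\sigma-1}\Big(\frac4d\lambda_j+\frac{2\sigma-1}{3(\sigma-1)}\Lambda_1\Big).
\end{equation}
Equivalently, $R_\sigma(z)\big(z+\frac{2\sigma-1}{12(\sigma-1)}d\Lambda_1\big)^{-\sigma-d/2}$ is non-decreasing in $z$.
\end{thm}

The case $\sigma=2$ says that $P_N\leq0$ on $[\lambda_N,\lambda_{N+1}]$. This is equivalent to \eqref{PQ}, since $P_N-Q_N$ is affine. The known extensions to $\sigma>2$ \cite{HH,HS10} keep the coefficient $1$ in front of $\Lambda_1$, whereas ours decreases to $2/3$. These cases are not consequences of \eqref{PQ}, see Remark \ref{rem_indep}. We prove Theorem \ref{thm_univ} in Section \ref{sec_univ}.

Our main result uses all of Theorem \ref{thm_sum} and reaches the first Riesz mean. Set
$$
c_d=\begin{cases}\dfrac{2d-1}{12}&\text{if }d=2\text{ or }d\geq100,\\[2mm]
\dfrac d4-\dfrac{(d-2)^2}{12(d+2)}&\text{if }3\leq d\leq99.\end{cases}
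$$
In every dimension $c_d<\min\{d/4,(d+3)/6\}$.

\begin{thm}\label{thm_BLY}
For every domain $\Omega\subset\M$, every $\sigma\geq1$ and every $z\geq0$,
\begin{equation}\label{Berezin}
R_\sigma(z)\leq L^{class}_{\sigma,d}|\Omega|\,(z+c_d\Lambda_1)^{\sigma+d/2},
\end{equation}
and for every $N\geq1$,
\begin{equation}\label{LiYau}
\overline\lambda_N+c_d\Lambda_1\geq\frac{d}{d+2}\bigg(\frac{N}{L^{class}_{0,d}|\Omega|}\bigg)^{2/d}.
\end{equation}
If $c_d$ is replaced by a number smaller than $(2d-1)/12$, then \eqref{LiYau}, and \eqref{Berezin} with $\sigma=1$, fail for $\Omega=\M=\mathbb S^d$.
\end{thm}

Thus \eqref{PSR2} is improved in both the order and the shift, in every dimension. For $d=2$ and $d\geq100$ the sphere is extremal and $c_d$ is the best constant for the class. For $3\leq d\leq99$ we have not determined the best constant; $c_d$ exceeds it by less than $7/12$. Irreducibility cannot be dropped, because \eqref{LiYau} with $N=1$ fails on thin flat tori.

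Let us compare Theorem \ref{thm_BLY} with earlier work. The Euclidean inequalities are due to Berezin \cite{Be} and Li and Yau \cite{LY}. On a homogeneous space the problem reduces to $\Omega=\M$, as observed by Colin de Verdi\`ere and Gallot (see \cite{EHIS,St}). Spheres and real projective spaces have then been studied through their explicit spectra \cite{BLPS,IL,St}. In particular, for $\M=\mathbb S^d$ the inequality with the optimal shift is proved in \cite{BLPS}. For a general $\M$, the estimate of Cheng and Yang \cite{CY09}, applied to the immersion \eqref{immersion}, gives \eqref{LiYau} with the shift $d\Lambda_1/4$ and the non-sharp constant $d/\sqrt{(d+2)(d+4)}$ in place of $d/(d+2)$. For heat kernels, comparison with the sphere goes back to \cite{CLY}.

The proof, in Section \ref{sec_BLY}, averages a symmetric function of $(\lambda_j,\lambda_k)$ over the pairs $j\leq N<k$ so as to obtain a quantity which is monotone in $N$. The same scheme appears in the recent work of Speciel \cite{Sp} on planar domains. There the function is $\lambda_j^{-1}+\lambda_k^{-1}$, and monotonicity comes from the complex structure of the plane. Here the main task is to find functions for which it follows from Theorem \ref{thm_sum}.

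Finally we determine when \eqref{PQ} is an equality. By \cite[Theorem 1.4]{PS}, $P_N=Q_N$ at every spectral gap of a CROSS, and it is suggested in \cite[Appendix B]{PS} that this is peculiar to CROSS. One gap is enough.

\begin{thm}\label{thm_rigid}
Let $\Omega\subset\M$ be a domain and let $\lambda_N<z<\lambda_{N+1}$. Then $P_N(z)=Q_N(z)$ if and only if $H^1_0(\Omega)=H^1(\M)$ and either $N=1$ or $\M$ is a CROSS.
\end{thm}

This is proved in Section \ref{sec_rigid}. Appendix \ref{AppB} contains the explicit computations which complete Theorem \ref{thm_BLY}.

\section{Proof of Theorem \ref{thm_univ}}\label{sec_univ}

We need a lower bound for the error of the trapezoidal rule.

\begin{lem}\label{lem_trap}
If $0<a<b$, and $q\geq1$ or $q<-1$, then
\begin{equation}\label{trap}
\frac{a^q+b^q}{2}-\frac1{b-a}\int_a^bt^q\,dt\geq\frac{q-1}{6q}\,\frac{(b^q-a^q)^2}{a^q+b^q}.
\end{equation}
\end{lem}

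\begin{proof}
Let $\nu=1/|q|$ and $h(v)=v\coth v$. By homogeneity we may take $a=e^{-\nu v}$, $b=e^{\nu v}$ with $v>0$. After division by $\cosh v$, \eqref{trap} reads
$$
\frac q{q+1}\big(1-\nu\tanh v\coth\nu v\big)\geq\frac{q-1}{3q}\tanh^2v,
$$
that is,
\begin{equation}\label{hv}
h(v)-h(\nu v)\geq\frac{1-\nu^2}{3}\,v\tanh v.
\end{equation}
The function $\sinh t\cosh t-t-\frac23\sinh^3t/\cosh t$ vanishes at $0$ and has derivative $\frac23\sinh^4t/\cosh^2t$, so it is non-negative for $t\geq0$. This means that $h'(t)\geq\frac23\tanh t$. By concavity of $\tanh$ we get $h'(t)\geq\frac{2t}{3v}\tanh v$ on $(0,v]$, and integration over $[\nu v,v]$ gives \eqref{hv}.
\end{proof}

Put $f_j=(z-\lambda_j)_+^{\sigma-1}$, $F_j=(z-\lambda_j)_+^\sigma/\sigma$, $\delta=\lambda_k-\lambda_j$ and $C=\frac{\sigma-2}{\sigma-1}$. For $\lambda_j<\lambda_k<z$, Lemma \ref{lem_trap} with $q=\sigma-1$ gives
$$
\frac{f_j+f_k}{2}-\frac{F_j-F_k}{\delta}\geq\frac C6\,\frac{(f_j-f_k)^2}{f_j+f_k}.
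$$
This extends to $\lambda_k=z$ by continuity, and then to $\lambda_k>z$, where the left side increases with $\delta$ and the right side is constant. Multiplying by $\delta^2$ and completing a square, we find
$$
\frac{\delta^2}{2}(f_j+f_k)-\delta(F_j-F_k)\geq\frac C6\Big(2\Lambda_1\delta(f_j-f_k)-\Lambda_1^2(f_j+f_k)\Big).
$$
The last inequality is symmetric in $j,k$, and it is trivial if $\delta=0$ or $\lambda_j,\lambda_k\geq z$. Hence it holds for all pairs. We multiply it by $K_{jk}$ and sum; the sums converge absolutely because only finitely many $f_j$ are nonzero. By \eqref{sum012},
$$
\sum_jf_j\Big(\Lambda_1^2+\frac4d\Lambda_1\lambda_j\Big)-2\Lambda_1\sum_jF_j\geq\frac C3\Lambda_1^2\sum_jf_j,
$$
which is \eqref{univ}. The monotonicity statement follows from $R_\sigma'=\sigma R_{\sigma-1}$ and $\sum_j\lambda_jf_j=zR_{\sigma-1}-R_\sigma$. \qed

\begin{rem}\label{rem_indep}
Take $d=2$ and $\Lambda_1=1$. The sequence $\lambda_j=j-1$ satisfies $P_N=Q_N$ for all $N$. Its Riesz means are $R_\sigma(z)=(z+\frac12)^{\sigma+1}/(\sigma+1)+o(z^\sigma)$. For $\sigma>2$ the quotient in Theorem \ref{thm_univ} therefore approaches its limit from above, so this sequence violates \eqref{univ}.
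\end{rem}

\section{Proof of Theorem \ref{thm_BLY}}\label{sec_BLY}

From now on we scale the metric so that $\Lambda_1=d$, and we put $n=d/2$. Until Subsection \ref{sub_domains} we take $\Omega=\M$. We shall use, for $v\geq0$, the inequalities
\begin{equation}\label{tanh}
v-\tanh v\geq\frac v3\tanh^2v,\qquad v-\tanh v\geq\frac{5v^3}{15+6v^2}.
\end{equation}
The first is the limit $\nu\to0$ of \eqref{hv}. The second says that $\tanh v$ lies below the third convergent of Lambert's continued fraction.

\subsection{A monotone quantity}
Set
$$
u=u_{jk}=\frac{\lambda_k-\lambda_j}{2},\qquad w_j=\lambda_j+n^2,\qquad p=3n-\varrho,\qquad W=L^{class}_{0,d}|\M|.
$$
By \eqref{ricci}, $n+1\leq p\leq3n$. With the notation $\sA_j[h]=\sum_kK_{jk}h_{jk}$, Theorem \ref{thm_sum} becomes
\begin{equation}\label{moments}
\sA_j[1]=1,\qquad\sA_j[u]=n,\qquad\sA_j[u^2]=w_j,\qquad\sA_j[u^3]=n^3+p\lambda_j.
\end{equation}
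All these sums are finite, since \eqref{selection} gives
\begin{equation}\label{range}
|u_{jk}|\leq n+\sqrt{2n\lambda_j}\quad\text{if }K_{jk}\neq0.
\end{equation}
For a symmetric array $\Phi_{jk}$ we define
\begin{equation}\label{flux}
\sE_N[\Phi]:=\frac1{nN}\sum_{j\leq N<k}K_{jk}u_{jk}\Phi_{jk}=\frac1{nN}\sum_{j=1}^N\sA_j[u\Phi].
\end{equation}
The two expressions agree because the terms with $j,k\leq N$ cancel in pairs. By \eqref{moments}, $\sE_N$ is the expectation for a probability measure on the pairs $j\leq N<k$, and
\begin{equation}\label{ms}
\begin{split}
m_N&:=\sE_N\Big[\frac{w_j+w_k}{2}\Big]=\frac{n+1}{n}(\overline\lambda_N+n^2),\\
s_N&:=\sE_N[u^2]=n^2+\frac pn\overline\lambda_N.
\end{split}
\end{equation}

\begin{lem}\label{lem_mono}
Suppose that $\sA_j[u\Phi]\geq0$ for all $j$, and that $\Phi\leq(1+o(1))\lambda_N^{-n}$ uniformly on the support of $\sE_N$ as $N\to\infty$. Then $N\sE_N[\Phi]\leq W$ for all $N$.
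\end{lem}

\begin{proof}
By \eqref{flux} the sequence $N\sE_N[\Phi]$ is non-decreasing, and $N\lambda_N^{-n}\to W$ by Weyl's law.
\end{proof}

To check the second hypothesis we shall use that, by \eqref{range}, $\lambda_j/\lambda_N$ and $\lambda_k/\lambda_N$ tend to $1$ uniformly on the support of $\sE_N$.

\subsection{The test functions}
Let $c<n^2$, $0\leq\beta\leq1/3$, and let $\omega$ be a polynomial with non-negative coefficients and $\omega(0)=1$. Put $X_j=w_j-c>0$, $\theta=1-2\beta$, and
\begin{equation}\label{Psi}
\Psi_{jk}=\frac1{\Gamma(n)}\int_0^\infty t^{n-1}\omega(t)\,e^{-t(X_j+X_k)/2}\,\frac{1+\beta t^2u^2}{\cosh tu}\,dt.
\end{equation}
Since $1+\beta v^2\leq\cosh v$, this array satisfies the second hypothesis of Lemma \ref{lem_mono}. We write
$$
\sI_a[h(\xi)]=\frac1{\Gamma(a)}\int_0^\infty h(\xi)\,\xi^{a-1}e^{-\xi}\,d\xi,
$$
so that $\sI_a[\xi^r]=a(a+1)\cdots(a+r-1)$.

\begin{lem}\label{lem_jensen}
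Let $b<m_N$ and $Z=m_N-b$. Then
\begin{equation}\label{jensen}
\log\big(Z^n\sE_N[\Psi]\big)\geq\sI_n[\log\omega(\xi/Z)]+\frac{n(c-b)}{Z}-\frac{\theta n(n+1)s_N}{2Z^2}.
\end{equation}
\end{lem}

\begin{proof}
We have $\log(1+\beta v^2)-\log\cosh v+\theta v^2/2\geq0$. Indeed, this even function vanishes at $0$, and its derivative $v-\tanh v-2\beta^2v^3/(1+\beta v^2)$ is non-negative for $v\geq0$ by the second inequality in \eqref{tanh}. The substitution $t=\xi/Z$ in \eqref{Psi} thus gives
$$
Z^n\Psi_{jk}\geq\sI_n\Big[\exp\Big(\log\omega(\xi/Z)+\xi-\xi\frac{X_j+X_k}{2Z}-\frac{\theta\xi^2u^2}{2Z^2}\Big)\Big].
$$
Now apply $\sE_N$, Jensen's inequality and \eqref{ms}.
\end{proof}

In the next two subsections we shall prove, for all $N$, that
\begin{equation}\label{goal}
N\leq W(m_N-b)^n=W\Big(\frac{n+1}{n}\Big)^n\Big(\overline\lambda_N+n^2-\frac{nb}{n+1}\Big)^n,
\end{equation}
first with $b=(n-1)^2/3$ when $n\geq1$, and then with $b=(n+1)(2n+1)/6$ when $n\geq50$. These are \eqref{LiYau} for $\Omega=\M$, with the constants $\frac d4-\frac{(d-2)^2}{12(d+2)}$ and $\frac{2d-1}{12}$ respectively.

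\subsection{Arbitrary dimension}
Let $n\geq1$. We choose
$$
b=\frac{(n-1)^2}{3},\qquad c=\frac{2n^2+n-2}{6},\qquad\beta=0,\qquad\omega(t)=1+\eta t,\quad\eta=\frac23(n+1).
$$
Then $c+\eta-b=3n/2$. Since $\log(1+t)\geq t-t^2/2$, the right side of \eqref{jensen} is at least
$$
\frac{n(n+1)}{2Z^2}\Big(\frac{3nZ}{n+1}-s_N-\eta^2\Big).
$$
By \eqref{ms} and $p\leq3n$, the bracket is at least
$$
2n^2-(n-1)^2-\frac49(n+1)^2=\frac{5n^2+10n-13}{9}>0.
$$
Hence $\sE_N[\Psi]\geq Z^{-n}$. It remains to find $\Phi\geq\Psi$ to which Lemma \ref{lem_mono} applies.

Let $B=\frac34\eta^2=\frac13(n+1)^2$ and $\alpha=\eta+\frac16$. Then $c=n\alpha-B$ and $\alpha^2\leq\frac49(n+1)(n+2)$. For $\lambda_j<\lambda_k$ put $f_j=X_j^{-n-1}$ and
$$
\Phi^-_{jk}=X_j^{-n}+n\Big(\alpha-u-\frac Bu\Big)f_j,\qquad\Phi^+_{jk}=X_k^{-n}+n\Big(\alpha+u+\frac Bu\Big)f_k.
$$
Lemma \ref{lem_trap} with $q=-n-1$, followed by the arithmetic-geometric mean inequality, gives
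\begin{align*}
u(f_j+f_k)-\frac{X_j^{-n}-X_k^{-n}}{n}&\geq\frac{(n+2)u}{3(n+1)}\,\frac{(f_j-f_k)^2}{f_j+f_k}\\
&\geq\alpha(f_j-f_k)-\frac Bu(f_j+f_k).
\end{align*}
This says that $\Phi^-\leq\Phi^+$. We also have $\Psi\leq\Phi^+$. In fact
$$
\Phi^+_{jk}=\frac1{\Gamma(n)}\int_0^\infty t^{n-1}e^{-tX_k}\Big(1+\alpha t+tu+\frac{Bt}{u}\Big)dt,
$$
and, with $v=tu$, the first inequality in \eqref{tanh} bounds the bracket from below by
$$
1+\eta t+\tanh v+\frac v3\tanh^2v+\frac{3\eta^2t^2}{4v}\geq(1+\eta t)(1+\tanh v)=\frac{\omega(t)e^{tu}}{\cosh tu}.
$$

Define $\Phi_{jk}=\Phi_{kj}=\max\{\Phi^-_{jk},\Psi_{jk}\}$ for $\lambda_j<\lambda_k$, and $\Phi_{jk}=\Psi_{jk}$ for $\lambda_j=\lambda_k$. Then for all $j,k$
$$
u\,\Phi_{jk}\geq uX_j^{-n}+n(\alpha u-u^2-B)X_j^{-n-1}.
$$
For $u>0$ this is $\Phi_{jk}\geq\Phi^-_{jk}$, for $u<0$ it is $\Phi_{kj}\leq\Phi^+_{kj}$, and for $u=0$ it is clear. By \eqref{moments},
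$$
\sA_j[u\Phi]\geq nX_j^{-n-1}(X_j+n\alpha-w_j-B)=0.
$$
Since $\Phi^-_{jk}\leq X_j^{-n}(1+n\alpha/X_j)$, the second hypothesis of Lemma \ref{lem_mono} holds too. Therefore $NZ^{-n}\leq N\sE_N[\Phi]\leq W$, which is \eqref{goal}.

\subsection{The optimal shift for $d\geq100$}
Let $n\geq50$. The loss in the previous argument grows with $p$. To compensate for it we take $\beta>0$, which brings the cubic sum rule into the proof of monotonicity. We choose
$$
b=\frac{(n+1)(2n+1)}{6},\qquad\beta=\frac1{2(n+2)},\qquad\theta=\frac{n+1}{n+2},\qquad c=b+\frac{\theta p}{2},
$$
$$
\omega(t)=1+\mu t^2,\qquad\mu=\frac34(s_*)_+,\qquad s_*=n^2-\frac{(4n-1)p}{6}.
$$
From $n+1\leq p\leq3n$ we obtain
\begin{equation}\label{cbounds}
\frac{n^2}{3}+n\leq c\leq\frac{3n^2}{8},\qquad-\frac{n(2n-1)}{2}\leq s_*\leq\frac{(n-1)(2n-1)}{6}.
\end{equation}

\medskip\noindent{\it Step 1: $\sE_N[\Psi]\geq Z^{-n}$.}
By \eqref{ms}, $Z=(n+1)\big(\overline\lambda_N/n+(4n-1)/6\big)\geq2n^2/3$ and $s_N=pZ/(n+1)+s_*$. Using $\log(1+t)\geq t-t^2/2$ again, we see that the right side of \eqref{jensen} is at least
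$$
\frac{n(n+1)}{Z^2}\bigg(\mu\Big(1-\frac{\mu(n+2)(n+3)}{2Z^2}\Big)-\frac{\theta s_*}{2}\bigg).
$$
As $\mu\leq n^2/4$, we have $\frac{\mu(n+2)(n+3)}{2Z^2}\leq\frac{9(n+2)(n+3)}{32n^2}\leq\frac13$. The outer bracket is therefore at least $\frac23\mu-\frac12\theta s_*\geq0$.

By Lemma \ref{lem_mono}, \eqref{goal} will follow once we show that $\sA_j[u\Psi]\geq0$ for all $j$.

\medskip\noindent{\it Step 2: reduction to a rational inequality.}
Fix $j$ and drop it from $\lambda_j,w_j,X_j$. Since $e^{-v}/\cosh v=1-\tanh v$, the substitution $t=\xi/X$ gives
\begin{equation}\label{site}
X^n\sA_j[u\Psi]=S_n+\frac{\mu n(n+1)}{X^2}S_{n+2},
\end{equation}
where
$$
S_a=\sA_j\sI_a\big[u(1-\tanh v)(1+\beta v^2)\big],\qquad v=\xi u/X.
$$
Let $A=\frac13-\beta=\frac{2n+1}{6(n+2)}$. The second inequality in \eqref{tanh} can be written as
$$
(1+\beta v^2)\frac{\tanh v}{v}\leq1-Av^2\psi(v^2),\qquad\psi(V)=\frac{1-V/(10n+5)}{1+2V/5}.
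$$
Since $uv\geq0$, it follows that
\begin{equation}\label{minorant}
u(1-\tanh v)(1+\beta v^2)\geq u-uv+\beta uv^2+Auv^3\psi(v^2).
\end{equation}
The function $\psi$ is convex on $[0,\infty)$, so Jensen's inequality for $\sI_{a+3}$ yields
$$
\sI_a[\xi^3\psi(v^2)]\geq a(a+1)(a+2)\,\psi(V_a),\qquad V_a=(a+3)(a+4)\frac{u^2}{X^2}.
$$
If $K_{jk}\neq0$, then \eqref{range} and \eqref{cbounds} give
$$
\sqrt{8n/9}\,|u|\leq n^{3/2}+\frac43n\sqrt\lambda\leq\frac{n^2}{7}+\frac{4n^2}{9}+\lambda\leq\frac{5n^2}{8}+\lambda\leq X.
$$
Hence, for $a\in\{n,n+2\}$,
$$
V_a\leq\frac{9(n+5)(n+6)}{8n}\leq\frac{10(n-1)}{7}.
$$
The last inequality is $17n^2-773n-1890\geq0$, which holds for $n\geq50$. For $0\leq V\leq10(n-1)/7$ we have $\psi(V)\geq(1+7V/15)^{-1}$, as one sees by clearing denominators.

Put $\kappa_a=\frac7{15}(a+3)(a+4)$. The function $u^4/(X^2+\kappa_au^2)$ is convex in $u^2$, so its $\sA_j$-average is at least $w^2/(X^2+\kappa_aw)$. Averaging \eqref{minorant} and using \eqref{moments}, we arrive at $S_a\geq n+aT_a$ for $a\in\{n,n+2\}$, where
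$$
T_a=-\frac wX+\beta(a+1)\frac{n^3+p\lambda}{X^2}+\frac{A(a+1)(a+2)w^2}{X(X^2+\kappa_aw)}.
$$
Both $\kappa_a$ and $(a+1)(a+2)/\kappa_a$ increase with $a$, so $T_{n+2}\geq T_n$. It is now enough to prove
\begin{equation}\label{rational}
X^2(1+T_n)\geq2\mu(n+1).
\end{equation}
Indeed, \eqref{rational} gives $S_n\geq2\mu n(n+1)/X^2$ and $S_{n+2}\geq-2$, so that \eqref{site} is non-negative.

\medskip\noindent{\it Step 3: proof of \eqref{rational}.}
We have $\beta(n+1)=\theta/2$, $A(n+1)(n+2)=b$ and $\lambda=X-(n^2-c)$. By the choice of $c$,
\begin{equation}\label{twoterms}
X^2(1+T_n)=\frac\theta2\big(n^3-p(n^2-c)\big)+bX\,\frac{w^2-X^2-\kappa_nw}{X^2+\kappa_nw}.
\end{equation}
The first term is at least $\theta ns_*/2$, because $n^2-c\leq n(4n-1)/6$. For the second we use $w\geq n^2$, \eqref{cbounds}, and the fact that $2c-c^2/n^2$ increases for $c\leq n^2$:
\begin{align*}
\frac{w^2-X^2-\kappa_nw}{w}=2c-\frac{c^2}{w}-\kappa_n
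&\geq\frac59n^2+\frac43n-1-\frac7{15}(n+3)(n+4)\\
&\geq\frac{12}{5}(n-1).
\end{align*}
The last inequality is $4n^2-195n-189\geq0$, again true for $n\geq50$. In particular $X^2+\kappa_nw\leq w^2$. Since $X\geq5w/8$, the second term in \eqref{twoterms} is at least $\frac32(n-1)b$. We are left with checking that
$$
\frac32(n+1)(s_*)_+-\frac{\theta n}{2}s_*\leq\frac32(n-1)b=\frac{(n^2-1)(2n+1)}{4}.
$$
By \eqref{cbounds} the left side is at most $(n^2-1)(2n-1)/4$ if $s_*\geq0$, and at most $n^2(2n-1)/4$ if $s_*<0$. Both numbers are smaller than the right side. This proves \eqref{rational}, and with it \eqref{goal}.

\subsection{Riesz means and domains}\label{sub_domains}
Let $h=c_d\Lambda_1$. For $d\geq3$ we have proved \eqref{LiYau} on $\M$. If $N$ is the number of eigenvalues of $\M$ not exceeding $z\geq0$, then Young's inequality gives
\begin{equation}\label{closed}
R_1^{\M}(z)=N(z-\overline\lambda_N)\leq N(z+h)-\frac{nN}{n+1}\Big(\frac NW\Big)^{1/n}\leq\frac{W(z+h)^{n+1}}{n+1}.
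\end{equation}
This is \eqref{Berezin} for $\sigma=1$ and $\Omega=\M$. The same bound for $d=2$, and the optimality statement, are checked in Appendix \ref{AppB}.

For completeness we recall the passage to domains \cite{EHIS,St}. Let $\psi_i$ be an orthonormal basis of eigenfunctions of $\M$, with eigenvalues $\lambda_i(\M)$. Extending $\phi_j$ by zero, we have $\lambda_j(\Omega)=\sum_i\lambda_i(\M)(\int\phi_j\psi_i)^2$. Convexity and Bessel's inequality give
$$
R_1^\Omega(z)\leq\sum_{i,j}(z-\lambda_i(\M))_+\Big(\int_\Omega\phi_j\psi_i\Big)^2\leq\sum_i(z-\lambda_i(\M))_+\int_\Omega\psi_i^2=\frac{|\Omega|}{|\M|}R_1^{\M}(z).
$$
In the last step we used that the sum of $\psi_i^2$ over an eigenspace is constant, by homogeneity. Thus $R_1^\Omega(z)\leq L^{class}_{1,d}|\Omega|(z+h)_+^{n+1}$ for all real $z$. The case $\sigma>1$ follows from
$$
R_\sigma(z)=\sigma(\sigma-1)\int_0^\infty t^{\sigma-2}R_1(z-t)\,dt.
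$$
Finally, \eqref{LiYau} follows from $N(z-\overline\lambda_N)\leq R_1^\Omega(z)$ with $z+h=\big(N/(L^{class}_{0,d}|\Omega|)\big)^{1/n}$. \qed

\section{Proof of Theorem \ref{thm_rigid}}\label{sec_rigid}

If $H^1_0(\Omega)=H^1(\M)$, then $\Omega$ and $\M$ have the same spectrum. In that case $P_1=Q_1$ by inspection, and $P_N=Q_N$ for a CROSS by \cite[Theorem 1.4]{PS}.

Conversely, assume that $P_N(z)=Q_N(z)$ for some $z\in(\lambda_N,\lambda_{N+1})$. We keep $\Lambda_1=d$ and write $L=-\Delta$. On any domain, \eqref{sum012} shows that \eqref{flux} defines a probability measure and that
$$
P_N(z)=N\sE_N[(z-\lambda_j)(z-\lambda_k)].
$$
This is the trace identity used in \cite{PS}. Our assumption therefore means that
\begin{equation}\label{twolevels}
j\leq N<k,\quad K_{jk}\neq0\quad\Longrightarrow\quad\lambda_j=\lambda_N,\quad\lambda_k=\lambda_{N+1}.
\end{equation}

\subsection{Reduction to $\Omega=\M$}
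By \eqref{twolevels}, each component $G_\alpha\phi_1$ is a finite linear combination of Dirichlet eigenfunctions. Formula \eqref{D1} below then shows that $\langle\nabla G_\alpha,\nabla\phi_1\rangle\in H^1_0(\Omega)$. By \eqref{immersion},
$$
\nabla\phi_1=\sum_\alpha\langle\nabla G_\alpha,\nabla\phi_1\rangle\nabla G_\alpha.
$$
Hence the extension of $\phi_1$ by zero lies in $H^2(\M)$, and its Laplacian vanishes almost everywhere outside $\Omega$. It is thus an eigenfunction of $\M$. It does not change sign, so it is constant. Therefore $1\in H^1_0(\Omega)$, and multiplication by smooth functions gives $H^1_0(\Omega)=H^1(\M)$.

We may now suppose that $\Omega=\M$ and $N>1$.

\subsection{The manifold is harmonic}
Let $\Pi(x,y)=\sum_{j\leq N}\phi_j(x)\phi_j(y)$. Expanding $G\phi_j$ in eigenfunctions, we get
\begin{align*}
C(x,y)&:=(G(x)-G(y))\Pi(x,y)\\
&=\sum_{j\leq N<k}\Big(\int_\M G\phi_j\phi_k\Big)\big(\phi_k(x)\phi_j(y)-\phi_j(x)\phi_k(y)\big).
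\end{align*}
Put $\tau=\lambda_N+\lambda_{N+1}$ and $Q(t)=(t-\lambda_N)(t-\lambda_{N+1})$. By \eqref{twolevels},
\begin{equation}\label{CD}
(L_x+L_y-\tau)C=0,\qquad Q(L_x)C=0.
\end{equation}
Fix $y$, and regard $\Pi$ and $F=G(x)\cdot G(y)$ as functions of $x$. We take the scalar product of the first equation with $G(y)$. Since $L_x\Pi=L_y\Pi$ and $G\cdot dG=0$, this gives
\begin{equation}\label{eqa}
2\langle\nabla F,\nabla\Pi\rangle=(F-1)(2L+d-\tau)\Pi.
\end{equation}
The second equation is $Q(L)(G\Pi)=G(y)\,Q(L)\Pi$. Let $\ell(t)=(2d+4)t+d^2-d\tau$. For an eigenfunction $\phi$ with eigenvalue $\lambda$, formulas \eqref{D1} and \eqref{D2} give
$$
Q(L)(G\phi)=\big(Q(\lambda)+\ell(\lambda)\big)\phi\,G-2(2\lambda+2d-\tau-2\varrho)\,dG(\nabla\phi)+\mathcal N_\phi,
$$
with $\mathcal N_\phi$ orthogonal to $G$ and to the range of $dG$. Set
$$
f_0=Q(L)\Pi,\qquad f_1=\ell(L)\Pi,\qquad f_2=-2(2L+2d-\tau-2\varrho)\Pi.
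$$
Comparing the components along $G(x)$ and along the range of $dG_x$, we obtain the first two of the relations
\begin{equation}\label{eqb}
f_1=(F-1)f_0,\qquad\nabla f_2=f_0\nabla F,\qquad f_2=-\frac{2}{d+2}f_1+\gamma\Pi.
\end{equation}
The third holds for some constant $\gamma$, by the definitions.

Both $F$ and $\Pi$ have a nondegenerate maximum at $y$. Indeed, $|G|^2$ and $\sum_{j\leq N}\phi_j^2$ are constant, so the gradients vanish at $y$ and the Hessians there are $-g$ and $-\sum_{j\leq N}d\phi_j\otimes d\phi_j$. The latter sum includes the first eigenspace. By the Morse lemma and $d\geq2$, a small punctured neighborhood $U$ of $y$ is foliated by connected level sets of $F$. By \eqref{eqb}, on $U$ we have $f_2=\chi(F)$ for a smooth function $\chi$, and then $f_0=\chi'(F)$ and $f_1=(F-1)\chi'(F)$.

Suppose that $\gamma=0$. Then $\chi(t)=\frac{2}{d+2}(1-t)\chi'(t)$, so $\chi$ is a multiple of $(1-t)^{-(d+2)/2}$. As $f_2$ is bounded and $F(y)=1$, we get $\chi=0$, and so $f_1=0$ near $y$. Applying $\ell(L)$ once more and evaluating at $y$ gives
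$$
0=\sum_{j\leq N}\ell(\lambda_j)^2\phi_j(y)^2=\frac1{|\M|}\sum_{j\leq N}\ell(\lambda_j)^2.
$$
This is impossible, since $\ell$ has only one zero and $\lambda_1\neq\lambda_2$.

Hence $\gamma\neq0$, and both $\Pi$ and $L\Pi$ are functions of $F$ on $U$. After shrinking $U$ we have $\nabla\Pi\neq0$ there, and \eqref{eqa} shows that $|\nabla F|=a(F)$ for some positive function $a$. The Hessian of $F$ at $y$ gives $a(t)^2\sim2(1-t)$ as $t\to1$. The function $r=\int_F^1dt/a(t)$ is thus finite, has unit gradient and tends to $0$ at $y$. It is therefore the distance from $y$. Since $F$ is a strictly decreasing function of $r$ with $\Delta F=-d\cdot F$, also $\Delta r$ is a function of $r$. Thus all small geodesic spheres have constant mean curvature, that is, $\M$ is a harmonic manifold.

\subsection{Conclusion}
If $\varrho=0$, then all Killing fields are parallel and the universal cover $\widetilde\M$ is $\mathbb R^d$. If $\varrho>0$, then $\widetilde\M$ is compact. We then apply Szab\'o's theorem \cite{Sz}: a compact simply connected harmonic manifold is a CROSS.

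In both cases, let $\tilde y\in\widetilde\M$ lie above $y$. The lift of $F$ is real analytic and radial near $\tilde y$. Hence it is invariant under the stabilizer of $\tilde y$, and so it is radial everywhere. If another point lies above $y$, the lift equals $1$ on the whole distance sphere through that point. But $\{F=1\}=G^{-1}(G(y))$ is discrete, since $G$ is an immersion. A distance sphere of positive radius in $\widetilde\M$ is discrete only if $\widetilde\M=\mathbb S^d$ and it consists of the antipode of $\tilde y$. Therefore $\M$ is a simply connected CROSS or a real projective space. \qed

\appendix

\section{Proof of Theorem \ref{thm_sum}}\label{AppA}

All the statements are invariant under scaling. We take $\Lambda_1=d$, so that $G$ is an isometric immersion, and we write $L=-\Delta$.

\subsection{The sum rules}
Let $\phi=\phi_j$, $\lambda=\lambda_j$ and $D=L-\lambda-d$. The components of $G\phi$ lie in $H^1_0(\Omega)$ and satisfy
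\begin{equation}\label{D1}
D(G\phi)=-2\,dG(\nabla\phi),
\end{equation}
so they belong to the domain of the Dirichlet Laplacian. The vector $dG(\nabla\phi)$ is orthogonal to $G$ and has length $|\nabla\phi|$. By Parseval's identity, the moments $\mu_r=\sum_k(\lambda_k-\lambda-d)^rK_{jk}$ satisfy $\mu_0=1$, $\mu_1=0$ and $\mu_2=4\lambda$. This is \eqref{sum012}.

Now let $\Omega=\M$. The polarized Bochner formula gives
$$
D\big(dG(\nabla\phi)\big)=-2\varrho\,dG(\nabla\phi)-2\langle\nabla^2G,\nabla^2\phi\rangle.
$$
The vector-valued Hessian $\nabla^2G$ is orthogonal to the range of $dG$, and $G\cdot\nabla^2G=-g$. Consequently
\begin{equation}\label{D2}
D^2(G\phi)=4\lambda\phi\,G+4\varrho\,dG(\nabla\phi)+\mathcal N_\phi,
\end{equation}
where $\mathcal N_\phi$ is pointwise orthogonal to $G$ and to the range of $dG$. Integrating the scalar product of \eqref{D1} and \eqref{D2}, we find $\mu_3=-8\varrho\lambda$. Hence
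$$
\sum_k(\lambda_k-\lambda)^3K_{jk}=d^3+3d\mu_2+\mu_3=d^3+4(3d-2\varrho)\lambda,
$$
which is \eqref{sum3}.

\subsection{The selection rule}
Choose a basis $V_1,\ldots,V_m$ of the Killing fields which is orthonormal for a scalar product invariant under the compact isometry group. The tensor $\sum_aV_a\otimes V_a$ is invariant. By irreducibility, after rescaling the basis we have $|\nabla f|^2=\sum_a(V_af)^2$, and hence $L=-\sum_aV_a^2$.

Let $E$ and $E'$ be the eigenspaces of $\Lambda_1$ and $\lambda_j$. Each $V_a$ acts skew-symmetrically on them. On $E\otimes E'$ put $T_a=V_a\otimes1+1\otimes V_a$ and $T=-\sum_aT_a^2$. By the triangle inequality,
$$
\langle T\zeta,\zeta\rangle^{1/2}=\Big(\sum_a\|T_a\zeta\|^2\Big)^{1/2}\leq\big(\sqrt{\Lambda_1}+\sqrt{\lambda_j}\big)\|\zeta\|.
$$
The multiplication map $E\otimes E'\to C^\infty(\M)$ intertwines the symmetric operator $T$ with $L$. Therefore $K_{jk}=0$ if $\sqrt{\lambda_k}>\sqrt{\lambda_j}+\sqrt{\Lambda_1}$, and \eqref{selection} follows by symmetry. \qed

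\section{The sphere and the flat torus}\label{AppB}

We prove the optimality statement of Theorem \ref{thm_BLY}, and the bound on $R_1^\M$ with $c_2=1/4$. A compact homogeneous surface is a round sphere, a round projective plane or a flat torus. Note that \eqref{closed} uses \eqref{LiYau} only for those $N$ with $\lambda_N<\lambda_{N+1}$.

\subsection{Sphere}
This case is known \cite{BLPS}; we include the computation. On the unit sphere $\Lambda_1=d$ and $W=2/d!$. At the gap following the eigenvalue $l(l+d-1)$ we have, with $k=l+d/2$,
$$
\Big(\frac NW\Big)^2=k^2\prod_{i=1}^{d-1}\big(k^2-(i-d/2)^2\big),\qquad\overline\lambda_N=\frac d{d+2}\Big(k^2-\frac{d^2}{4}\Big).
$$
Thus $(N/W)^{2/d}=k^2-(d-1)(d-2)/12+O(k^{-2})$, and
$$
\frac d{d+2}\Big(\frac NW\Big)^{2/d}-\overline\lambda_N=\frac{2d-1}{12}\Lambda_1+O(k^{-2}).
$$
So no constant smaller than $(2d-1)/12$ is possible in \eqref{LiYau}, nor in \eqref{Berezin} with $\sigma=1$, which implies \eqref{LiYau}. For $d=2$ the remainder vanishes, and \eqref{LiYau} with $c_2=1/4$ is an equality at every gap.

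\subsection{Projective plane}
With curvature one we have $\Lambda_1=6$ and $W=1/2$. At the gaps $N=(l+1)(2l+1)$ and $\overline\lambda_N=N-1$. Hence \eqref{LiYau} holds there already with the shift $1<\Lambda_1/4$.

\subsection{Flat torus}
The eigenvalues are the numbers $|\xi|^2$, where $\xi$ ranges over a lattice $\Gamma^*$ of covolume $(2\pi)^d/|\M|$. Since $G$ is an immersion, $\Gamma^*$ contains $d$ independent vectors of length $\sqrt{\Lambda_1}$. Let $\mathcal B$ be the box centered at $0$ whose edges are their Gram--Schmidt orthogonalization. It is a fundamental domain of the sublattice they generate, so its $\Gamma^*$-translates cover almost every point $|\mathcal B||\M|/(2\pi)^d$ times. Over $\mathcal B$, the mean of $v$ is zero and the mean of $|v|^2$ is at most $d\Lambda_1/12$. By Jensen's inequality,
\begin{align*}
R_1^\M(z)&\leq\sum_{\xi\in\Gamma^*}\frac1{|\mathcal B|}\int_{\mathcal B}\Big(z+\frac{d\Lambda_1}{12}-|\xi+v|^2\Big)_+dv\\
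&=L^{class}_{1,d}|\M|\Big(z+\frac{d\Lambda_1}{12}\Big)^{1+d/2}.
\end{align*}
For $d=2$ the shift is $\Lambda_1/6<\Lambda_1/4$, as required.

\end{document}
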